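\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\am}{am}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Penalized pinned elasticae]{A short proof of the classification and stability of penalized pinned elasticae}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pinned elastica, bending energy, stability, tangential angle}
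\subjclass[2020]{Primary: 53A04, Secondary: 49Q10}

\begin{abstract}
M\"uller and Yoshizawa classified the critical points of the length-penalized bending energy among planar curves with fixed endpoints. They also identified the stable ones and the nontrivial one of least energy.
We give a short, self-contained proof of these three results.
The threshold in the classification comes from a concavity argument.
Stability follows from a lower bound for the energy in terms of the oscillation of the tangential angle, and instability from three explicit competitors.
Neither a second variation nor a numerical estimate is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma$ be an immersed planar curve with arclength parameter $s$, signed curvature $k$ and length $L[\gamma]$. Its bending energy and, for $\lambda>0$, its length-penalized bending energy are
\[
B[\gamma]:=\int_\gamma k^2\dd s,\qquad \cE_\lambda[\gamma]:=B[\gamma]+\lambda L[\gamma].
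\]
Given $\ell>0$, we study $\cE_\lambda$ on the set
\[
A_\ell:=\big\{\gamma\in W^{2,2}(0,1;\R^2) : |\gamma'|>0 \text{ on } [0,1],\ \gamma(0)=(0,0),\ \gamma(1)=(\ell,0)\big\}.
\]
A critical point of $\cE_\lambda$ in $A_\ell$ is called a \emph{penalized pinned elastica}. It is \emph{stable} if it is a local minimizer in the $W^{2,2}$-topology, and \emph{nontrivial} if it is not the line segment.

The purpose of this paper is to give a simpler proof of three theorems of M\"uller and Yoshizawa \cite[Theorems 1.1--1.3]{MuY}. They involve the function
\[
g(q):=8(2q^2-1)\big(2\rE(q)-\rK(q)\big)^2,\qquad q\in(\tfrac1{\sqrt2},1),
\]
where $\rK$ and $\rE$ are the complete elliptic integrals (see Appendix~\ref{app}). This function has exactly one local maximum, whose value is denoted by $\hat\lambda\simeq0.70107$. The curves named below are given explicitly in Definition~\ref{def:curves}. Throughout, critical points are identified up to reflection and reparametrization.

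\begin{theorem}[Classification]\label{thm:class}
Let $\lambda,\ell>0$ and $n_{\lambda,\ell}:=\big\lceil(\lambda\ell^2/\hat\lambda)^{1/2}\big\rceil$. The penalized pinned elasticae in $A_\ell$ are precisely the line segment and
\begin{itemize}
\item[(i)] the shorter arcs $\gamma_{\rm sarc}^{\lambda,\ell,n}$ with $n\ge n_{\lambda,\ell}$;
\item[(ii)] the longer arcs $\gamma_{\rm larc}^{\lambda,\ell,n}$ with $n\ge n_{\lambda,\ell}$;
\item[(iii)] the loops $\gamma_{\rm loop}^{\lambda,\ell,n}$ with $n\ge1$.
\end{itemize}
\end{theorem}

The integer $n$ is called the \emph{mode}. Our proof integrates the Euler--Lagrange equation directly to the pendulum equation, and reads off the shape of $g$ from the concavity of $\log g$ in $q^2$.

\begin{theorem}[Stability]\label{thm:stab}
If $\lambda\ell^2<\hat\lambda$, then the local minimizers of $\cE_\lambda$ in $A_\ell$ are exactly the line segment and $\gamma_{\rm larc}^{\lambda,\ell,1}$. If $\lambda\ell^2\ge\hat\lambda$, then the line segment is the only local minimizer.
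\end{theorem}

The main tool here is Proposition~\ref{prop:bound}. It bounds the energy of a curve from below by an explicit function of a single number, the oscillation of its tangential angle. The longer arc attains this bound at a local minimum of that function, so it is stable. For each of the other nontrivial critical points we lower the energy by trimming its ends, by sliding it along itself, or by exchanging a short end piece for a segment.

The same function also orders the energies.

\begin{theorem}[Nontrivial critical point of least energy]\label{thm:min}
Among the nontrivial penalized pinned elasticae, $\cE_\lambda$ has a unique minimizer. It is $\gamma_{\rm larc}^{\lambda,\ell,1}$ if $\lambda\ell^2\le\hat\lambda$, and $\gamma_{\rm loop}^{\lambda,\ell,1}$ if $\lambda\ell^2>\hat\lambda$.
\end{theorem}

We now compare our arguments with earlier work. The proofs in \cite{MuY} use Linn\'er's solution of the elastica equation \cite{Lin}, Yoshizawa's determination of the global minimizers of fixed length \cite{Yos}, and the rigidity principles of Miura and Yoshizawa \cite{MiY}. They also use derivatives up to third order along a family of elasticae, and a series estimate for the maximum point of $g$. None of these enters below.

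Several of our ideas have precedents. The pendulum description of elasticae is classical \cite{Love}. The inequality behind Proposition~\ref{prop:bound} is that of Modica and Mortola \cite{MM}. Miura \cite{Miu} brought it to the length-penalized problem with the fixed potential $1-\cos\theta$; see also \cite{MW}, and \cite{BJ} for related bounds when $\lambda=0$. The additional step here is to let the competitor determine the potential. Our constructions for instability are in the spirit of the cut-and-paste method of \cite{MiY}. The one for higher modes is a finite version of testing the second variation with a truncated Jacobi field, as in the linear theory (cf.\ \cite{Mad}).

\subsection*{Organization}
Theorems~\ref{thm:class}, \ref{thm:stab} and \ref{thm:min} are proved in Sections~\ref{sec:class}, \ref{sec:stab} and \ref{sec:energy}, respectively. Appendix~\ref{app} lists the textbook facts on elliptic functions that we use.

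\section{Classification}\label{sec:class}

Since $\cE_\lambda[\gamma]=\sqrt\lambda\,\cE_1[\sqrt\lambda\gamma]$, a dilation replaces $(\lambda,\ell)$ by $(1,\sqrt\lambda\ell)$. All statements, including Definition~\ref{def:curves}, are compatible with this dilation. In the proofs we therefore take
\[
\lambda=1,\qquad \cE:=\cE_1=B+L.
\]
Composition with the arclength function of a curve in $A_\ell$ is an isomorphism of $W^{2,2}$-spaces, so criticality and stability do not depend on the parametrization. For a curve parametrized by arclength on $[0,L]$ we write $\bt=\gamma'=(\cos\theta,\sin\theta)$ and $\bn=(-\sin\theta,\cos\theta)$, where $\theta\in W^{1,2}(0,L)$ and $k=\theta'$.

\begin{lemma}[Pendulum equation]\label{lem:EL}
A curve $\gamma\in A_\ell$ is critical for $\cE$ if and only if $\theta$ is smooth and, for some $c\in\R$,
\begin{equation}\label{eq:pend}
2\theta''=-c\sin\theta,\qquad (\theta')^2=1+c\cos\theta,\qquad \theta'(0)=\theta'(L)=0.
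\end{equation}
\end{lemma}

\begin{proof}
We have $\cE[\gamma]=\int\big(\det(\gamma',\gamma'')^2|\gamma'|^{-5}+|\gamma'|\big)$ in any parametrization. At a unit-speed curve, its derivative in a direction $\eta\in W^{2,2}\cap W^{1,2}_0$ is
\[
\int_0^L\big(2\langle\bt',\eta''\rangle+(1-3k^2)\langle\bt,\eta'\rangle\big)\dd s.
\]
Here $\eta'$ ranges over all $W^{1,2}$-maps of mean zero. Thus $\gamma$ is critical if and only if there is $\mathbf c=(c,c_2)\in\R^2$ such that $\bt$ is a weak solution of the Neumann problem
\[
2\bt''=(1-3|\bt'|^2)\bt+\mathbf c,\qquad \bt'(0)=\bt'(L)=0.
\]
The right-hand side is integrable. Hence $\bt'$ is continuous, and $\bt$ is a classical, and therefore smooth, solution. As $\bt''=k'\bn-k^2\bt$, the problem reads
\[
2k'=\langle\mathbf c,\bn\rangle,\qquad k^2=1+\langle\mathbf c,\bt\rangle,\qquad k(0)=k(L)=0.
\]
Integrating the first equation and using $\int_0^L\bn\dd s=(0,\ell)$, we get $c_2=0$. What remains is \eqref{eq:pend}.
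\end{proof}

\begin{lemma}[Shape of $g$]\label{lem:g}
The function $D:=2\rE-\rK$ is strictly decreasing on $(0,1)$ and has a zero $q_*$, which satisfies $q_*^2>\frac34$. There is $\hat q\in(\frac1{\sqrt2},q_*)$ such that $g$ strictly increases from $0$ to $\hat\lambda:=g(\hat q)$ on $(\frac1{\sqrt2},\hat q]$, strictly decreases to $0$ on $[\hat q,q_*]$, and strictly increases to $\infty$ on $[q_*,1)$.
\end{lemma}

\begin{proof}
With $m=q^2$ we have
\[
D=\int_0^{\pi/2}h(m\sin^2\psi)\dd\psi,\qquad h(t):=2\sqrt{1-t}-\frac1{\sqrt{1-t}}.
\]
The function $h$ is strictly decreasing and strictly concave, so $D$ has the same properties as a function of $m$. Also $D\to-\infty$ as $m\to1$. Concavity of $h$ gives $D>\frac\pi4(h(0)+h(m))$, and the right-hand side vanishes at $m=\frac34$. This proves the first assertion.

For $m\in(\frac12,q_*^2)$, the function $\log g=\log 8+\log(2m-1)+2\log D$ is strictly concave in $m$ and tends to $-\infty$ at both ends. For $q>q_*$, both $2q^2-1$ and $D^2$ increase, and $D^2\to\infty$.
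\end{proof}

For $0<\mu\le\hat\lambda$ let $q_1(\mu)\in(\frac1{\sqrt2},\hat q]$ and $q_2(\mu)\in[\hat q,q_*)$ be the solutions of $g(q)=\mu$. For every $\mu>0$ let $q_3(\mu)$ be the solution in $(q_*,1)$.

\begin{definition}[{\cite[Definition 2.7]{MuY}}]\label{def:curves}
Let $q=q_i(\lambda\ell^2/n^2)$ and $\alpha=2n|D(q)|/\ell$, where $n\ge n_{\lambda,\ell}$ if $i=1,2$, and $n\ge1$ if $i=3$. Consider the curve
\begin{equation}\label{eq:curve}
s\longmapsto\frac1\alpha
\begin{pmatrix}
2\rE(\am(\alpha s-\rK(q),q),q)+2\rE(q)-\alpha s\\
2q\cn(\alpha s-\rK(q),q)
\end{pmatrix}
\end{equation}
on $[0,2n\rK(q)/\alpha]$. For $i=1$ it is the \emph{shorter arc} $\gamma_{\rm sarc}^{\lambda,\ell,n}$, and for $i=2$ the \emph{longer arc} $\gamma_{\rm larc}^{\lambda,\ell,n}$. For $i=3$, its mirror image in the vertical axis is the \emph{loop} $\gamma_{\rm loop}^{\lambda,\ell,n}$.
\end{definition}

It is convenient to label these curves by the constant in \eqref{eq:pend}. For $a>1$ define $q\in(\frac1{\sqrt2},1)$, $\alpha>0$ and $\beta\in(\frac\pi2,\pi)$ by
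\begin{equation}\label{eq:param}
2q^2-1=\frac1a=-\cos\beta,\qquad \alpha^2=\frac a2,
\end{equation}
so that $q=\sin\frac\beta2$. Let $\Gamma_a=(x_a,y_a):\R\to\R^2$ be given by \eqref{eq:curve} with these $q$ and $\alpha$. By the formulae in Appendix~\ref{app}, $\Gamma_a$ starts at the origin, has unit speed, and has tangential angle and curvature
\[
\theta_a(s)=-2\arcsin\big(q\sn(\alpha s-\rK(q),q)\big),\qquad k_a(s)=-2\alpha q\cn(\alpha s-\rK(q),q).
\]
Consequently
\begin{equation}\label{eq:theta}
2\theta_a''=-a\sin\theta_a,\qquad k_a^2=1+a\cos\theta_a,\qquad \theta_a(0)=\beta,\qquad\theta_a'(0)=0.
\end{equation}
The zeros of $k_a$ are the integer multiples of $T$, and $\Gamma_a(nT)=(nX,0)$, where
\begin{equation}\label{eq:TX}
T=T(a):=\frac{2\rK(q)}\alpha,\qquad X=X(a):=\frac{2D(q)}\alpha.
\end{equation}
Note that $X^2=g(q)$ by \eqref{eq:param}.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
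Let $\gamma$ be critical. Evaluating \eqref{eq:pend} at $s=0$ gives $c\cos\theta(0)=-1$, so $a:=|c|\ge1$. If $a=1$, then $\sin\theta(0)=0=\theta'(0)$. In this case $\theta$ is constant by uniqueness for the initial value problem, and $\gamma$ is the segment.

Let $a>1$. The reflection $\theta\mapsto\pi-\theta$ changes the sign of $c$, and the reflection $\theta\mapsto-\theta$ preserves it. After such reflections, $c=a$ and $\theta(0)=\beta$, and the curve ends at $(\pm\ell,0)$. By \eqref{eq:theta} and uniqueness it equals $\Gamma_a|_{[0,L]}$. Since $k(L)=0$, we have $L=nT$ for some $n\geq1$, and so $n|X|=\ell$. In view of \eqref{eq:TX}, this means that
\[
g(q)=\ell^2/n^2,\qquad \alpha=2n|D(q)|/\ell.
\]
By Lemma~\ref{lem:g}, $q=q_i(\ell^2/n^2)$ for some $i$, where $i=1,2$ is possible exactly when $n\ge n_{1,\ell}$. Moreover, $X<0$ exactly when $i=3$. Hence $\gamma$ is one of the curves in Definition~\ref{def:curves}.

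Conversely, the parameters of each of these curves satisfy $2\alpha^2(2q^2-1)=1$. Up to reflection the curve is therefore $\Gamma_a|_{[0,nT]}$ with $n|X|=\ell$, and it is critical by \eqref{eq:theta} and Lemma~\ref{lem:EL}.
\end{proof}

\subsection{Properties of the curves $\Gamma_a$}
On $[0,T]$ the angle $\theta_a$ decreases from $\beta$ to $-\beta$, and $y_a>0$ on $(0,T)$. The explicit formulae also give
\begin{equation}\label{eq:sym}
\Gamma_a(T+s)=(X+x_a(s),-y_a(s)),\qquad \Gamma_a(T-s)=(X-x_a(s),y_a(s)).
\end{equation}
Let $\sigma=\Gamma_a|_{[s_0,s_1]}$ be any piece, and let $\Delta=x_a(s_1)-x_a(s_0)$. Integrating the identity $k_a^2=1+a\cos\theta_a$ yields
\begin{equation}\label{eq:piece}
B[\sigma]-L[\sigma]=a\Delta,\qquad\text{and hence}\qquad \cE[\sigma]=2B[\sigma]-a\Delta.
\end{equation}
We set
\[
G(a):=B\big[\Gamma_a|_{[0,T]}\big],\qquad F_\pm(a):=2G(a)\pm\ell a.
\]
By \eqref{eq:piece}, an arc of mode $n$ with parameter $a$ has energy $2nG(a)-\ell a$, and a loop has energy $2nG(a)+\ell a$.

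\begin{lemma}\label{lem:G}
We have $G(a)=\int_{-\beta}^{\beta}\sqrt{1+a\cos\varphi}\dd\varphi$ and $2G'=X$. In particular, $F_\pm'=X\pm\ell$.
\end{lemma}

\begin{proof}
Substituting $\varphi=\theta_a(s)$ in $\int_0^Tk_a^2\dd s$ and $\int_0^T\cos\theta_a\dd s$, we find
\[
G(a)=\int_{-\pi}^{\pi}(1+a\cos\varphi)_+^{1/2}\dd\varphi,\qquad X(a)=\int_{-\beta}^{\beta}\frac{\cos\varphi}{\sqrt{1+a\cos\varphi}}\dd\varphi.
\]
The first integrand is locally absolutely continuous in $a$. Its derivative is half the second integrand, extended by zero, and has $L^1$-norm at most $T(a)/2$. Fubini's theorem gives $2G(b)-2G(a)=\int_a^bX$, and $X$ is continuous.
\end{proof}

Let $a_*$ and $\hat a$ correspond to $q_*$ and $\hat q$ under the decreasing bijection \eqref{eq:param}. Lemma~\ref{lem:g} says that $1<a_*<\min\{2,\hat a\}$ and
\begin{equation}\label{eq:X}
\begin{gathered}
X\text{ strictly increases from $-\infty$ to $\hat\lambda^{1/2}$ on }(1,\hat a],\text{ with }X(a_*)=0,\\
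X\text{ strictly decreases to $0$ on }[\hat a,\infty).
\end{gathered}
\end{equation}
The one-mode loop corresponds to the solution $a_3<a_*$ of $X=-\ell$. If $\ell^2\le\hat\lambda$, the one-mode longer and shorter arcs correspond to the solutions $a_2\le\hat a\le a_1$ of $X=\ell$, which coincide only if $\ell^2=\hat\lambda$. Their energies are $F_-(a_2)$ and $F_-(a_1)$. By Lemma~\ref{lem:G} and \eqref{eq:X},
\begin{equation}\label{eq:F}
F_-\text{ strictly decreases on $(1,a_2]$ and $[a_1,\infty)$, and strictly increases on }[a_2,a_1].
\end{equation}

\section{Stability}\label{sec:stab}

\subsection{Stability of the longer arc}

\begin{proposition}[Lower bound]\label{prop:bound}
Suppose that the tangential angle of $\gamma\in A_\ell$ satisfies $\max\theta-\min\theta=2\beta$ with $\beta\in(\frac\pi2,\pi)$, and let $a=-1/\cos\beta$. Then $\cE[\gamma]\ge F_-(a)$.
\end{proposition}

\begin{proof}
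Choose $\theta_0\in\R$ so that $\varphi:=\theta-\theta_0$ has range $[-\beta,\beta]$. Then $1+a\cos\varphi\ge0$, and $\int_0^L\cos\varphi\dd s=\ell\cos\theta_0\le\ell$. Therefore
\[
\cE[\gamma]+\ell a\ge\int_0^L\big((\varphi')^2+1+a\cos\varphi\big)\dd s\ge2\int_0^L|\varphi'|\sqrt{1+a\cos\varphi}\dd s\ge2G(a).
\]
The last step uses Lemma~\ref{lem:G} and the fact that $\varphi$ attains both $-\beta$ and $\beta$.
\end{proof}

\begin{theorem}\label{thm:larc}
If $\ell^2<\hat\lambda$, then $\gamma_{\rm larc}^{1,\ell,1}$ is stable.
\end{theorem}

\begin{proof}
For this curve, the number $a$ in Proposition~\ref{prop:bound} is $a_2\in(1,a_1)$. The oscillation of $\theta$ is continuous in the $C^1$-topology, so every nearby $\gamma\in A_\ell$ also has $a\in(1,a_1)$. By \eqref{eq:F}, $\cE[\gamma]\ge F_-(a)\ge F_-(a_2)=\cE[\gamma_{\rm larc}^{1,\ell,1}]$.
\end{proof}

\subsection{Instability of the other one-mode curves}
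As $\cE$ is invariant under isometries, we may regard a nontrivial critical point as $\gamma=\Gamma_a|_{[0,nT]}$. Let $\sigma$ be a curve close to $\gamma$, in the sense that the constant-speed parametrizations are close in $W^{2,2}$. Denote by $\rho\ell$ the distance between its endpoints. A similarity close to the identity moves these endpoints to those of $\gamma$, and the resulting curve has energy
\begin{equation}\label{eq:J}
J[\sigma]:=\rho B[\sigma]+\rho^{-1}L[\sigma].
\end{equation}
To prove instability, it thus suffices to find curves $\sigma\to\gamma$ with $J[\sigma]<\cE[\gamma]$.

\begin{theorem}\label{thm:one}
The curve $\gamma_{\rm sarc}^{1,\ell,1}$ is unstable whenever $\ell^2\le\hat\lambda$. The curve $\gamma_{\rm loop}^{1,\ell,1}$ is unstable for every $\ell>0$.
\end{theorem}

\begin{proof}
For the shorter arc we trim the ends of a neighboring elastica. By \eqref{eq:sym}, the chord of $\sigma=\Gamma_a|_{[\tau,T(a)-\tau]}$ is $(X(a)-2x_a(\tau),0)$. At $(a,\tau)=(a_1,0)$, its first component equals $\ell$ and has $\tau$-derivative $-2\cos\beta>0$. For $a$ slightly larger than $a_1$ we have $X(a)<\ell$. The implicit function theorem therefore gives $\tau>0$ such that the chord is $(\ell,0)$, with $\tau\to0$ as $a\downarrow a_1$. By \eqref{eq:piece} and \eqref{eq:F},
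\[
J[\sigma]=\cE[\sigma]=2B[\sigma]-\ell a<F_-(a)<F_-(a_1)=\cE[\gamma_{\rm sarc}^{1,\ell,1}].
\]

For the loop let $a=a_3$, and slide the parameter interval: $\sigma=\Gamma_a|_{[\varepsilon,T+\varepsilon]}$ with small $\varepsilon>0$. Since $k_a^2$ is $T$-periodic, $B[\sigma]=G(a)$ and $L[\sigma]=T$. By \eqref{eq:sym} the chord is $(-\ell,-2y_a(\varepsilon))$, so $\rho>1$. By \eqref{eq:piece}, $G(a)-T=-\ell a<0$. Hence, for small $\varepsilon$,
\[
J[\sigma]-\cE[\gamma_{\rm loop}^{1,\ell,1}]=(\rho-1)\big(G(a)-\rho^{-1}T\big)<0.\qedhere
\]
\end{proof}

\subsection{Instability of higher modes}

\begin{theorem}\label{thm:high}
Every penalized pinned elastica of mode $n\ge2$ is unstable.
\end{theorem}

\begin{proof}
Let $\gamma=\Gamma_a|_{[0,nT]}$, $B=B[\gamma]$ and $L=nT$. We remove an initial piece of length $\varepsilon$ and insert a segment of the same length at $s=2T$. That is, $\sigma$ is the unit-speed curve starting at the origin whose tangential angle is
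\[
\theta_a(s+\varepsilon)\ \text{ on }[0,2T-\varepsilon],\qquad \beta\ \text{ on }[2T-\varepsilon,2T],\qquad \theta_a(s)\ \text{ on }[2T,nT].
\]
Since $\theta_a(2T)=\beta$, this angle is continuous, and it tends to $\theta_a$ in $W^{1,2}$ as $\varepsilon\downarrow0$. The curve $\sigma$ has length $L$, bending energy $B-\delta$, and chord $(nX,0)+w$, where
\[
\delta:=\int_0^\varepsilon k_a^2\dd s,\qquad w=(w_1,w_2):=\int_0^\varepsilon\big(\bt(0)-\bt(s)\big)\dd s
\]
and $\bt=\Gamma_a'$. As $k_a(0)=0\ne k_a'(0)$, the number $\delta$ is comparable to $\varepsilon^3$, and $|w|=O(\varepsilon^3)=O(\delta)$. Moreover, $a\cos\beta=-1$ and \eqref{eq:theta} give $aw_1=-\delta$, while \eqref{eq:piece} gives $B-L=anX$. Since $\ell=n|X|$, it follows that
\[
\rho=1+\frac{w_1}{nX}+O(\delta^2)=1-\frac{\delta}{B-L}+O(\delta^2).
\]
Inserting this into \eqref{eq:J}, we obtain
\[
J[\sigma]=B+L-\delta+(\rho-1)(B-L)+O(\delta^2)=\cE[\gamma]-2\delta+O(\delta^2),
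\]
which is less than $\cE[\gamma]$ for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
The segment is a global minimizer, because $\cE\ge L\ge\ell$ on $A_\ell$. Every other local minimizer appears in Theorem~\ref{thm:class}, and Theorems~\ref{thm:larc}, \ref{thm:one} and \ref{thm:high} decide all cases. Indeed, the one-mode longer arc equals the shorter arc if $\ell^2=\hat\lambda$, and neither exists if $\ell^2>\hat\lambda$.
\end{proof}

\section{Energy comparison}\label{sec:energy}

Let $C:=\cE[\gamma_{\rm loop}^{1,\ell,1}]=F_+(a_3)$. By Lemma~\ref{lem:G} and \eqref{eq:X}, the functions $F_+'=X+\ell$ and $G'=X/2$ each change sign once, from negative to positive. Hence
\begin{equation}\label{eq:mins}
C=\min_{a>1}F_+(a),\qquad G(a_*)=\min_{a>1}G(a).
\end{equation}

\begin{lemma}\label{lem:high}
Every penalized pinned elastica $\gamma$ of mode $n\ge2$ satisfies $\cE[\gamma]>C$.
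\end{lemma}

\begin{proof}
Let $a$ be the parameter of $\gamma$. If $\gamma$ is a loop, then $\cE[\gamma]=2nG(a)+\ell a>F_+(a)\ge C$.

Let $\gamma$ be an arc. The function $\tilde h(t):=4\sqrt{1-t}-3/\sqrt{1-t}$ is concave, and negative for $t>\frac14$. Since $q^2>\frac12$, Jensen's inequality gives
\[
2D(q)-\rK(q)=\int_0^{\pi/2}\tilde h(q^2\sin^2\psi)\dd\psi\le\frac\pi2\,\tilde h\Big(\frac{q^2}2\Big)<0.
\]
By \eqref{eq:TX} this means $T>2X$, so $L[\gamma]=nT>2\ell>\ell a_*$. Using \eqref{eq:mins}, we conclude that
\[
\cE[\gamma]=nG(a)+L[\gamma]>2G(a_*)+\ell a_*=F_+(a_*)\ge C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
By Theorem~\ref{thm:class} and Lemma~\ref{lem:high}, only one-mode curves need to be compared. If $\ell^2>\hat\lambda$, the loop is the only one. If $\ell^2\le\hat\lambda$, then \eqref{eq:F} and $a_3<a_2$ give
\[
F_-(a_2)<F_-(a_3)<F_+(a_3)=C,\qquad F_-(a_2)\le F_-(a_1).
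\]
The last inequality is strict unless $a_1=a_2$, in which case the two arcs coincide.
\end{proof}

\begin{remark}[The perturbation of the loop]
For $1<a<a_*$ let $\sigma=\Gamma_a|_{[0,T]}$, so that $\rho=-X(a)/\ell$. By \eqref{eq:piece} and \eqref{eq:mins},
\[
J[\sigma]=(\rho+\rho^{-1})G(a)+\ell a\ge F_+(a)\ge C.
\]
The loop thus minimizes the energy within this family of rescaled elasticae. The second derivative along this family is stated to be negative in \cite[Lemma 3.5(iii)]{MuY} (arXiv version), but the formula used there is derived for $q<q_*$ and changes sign for $q>q_*$. This is why the proof of Theorem~\ref{thm:one} uses a different perturbation. The instability of the loop also follows from \cite{MiY}.
\end{remark}

\begin{remark}[Elastic flow]
The eventual embeddedness of the elastic flow \cite[Theorem 1.4]{MuY} needs only one fact about critical points: those with energy below $C$ are embedded. By Lemma~\ref{lem:high}, such a curve is the segment or a one-mode arc. For the latter, $x_a$ is convex on $[0,T/2]$ with $x_a(0)=0<X/2=x_a(T/2)$, so $x_a<X/2$ on $[0,T/2)$. Since $y_a$ is strictly increasing there, \eqref{eq:sym} shows that the arc is embedded. The passage to the flow by subconvergence is as in \cite[Section 5]{MuY}, and we do not repeat it.
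\end{remark}

\appendix

\section{Elliptic integrals and functions}\label{app}

The following facts are standard \cite[Chapter XXII]{WW}. For $q\in(0,1)$, the function $\am(\cdot,q)$ is the inverse of $x\mapsto\int_0^x(1-q^2\sin^2\psi)^{-1/2}\dd\psi$, and
\[
\rK(q)=\int_0^{\pi/2}\frac{\mathrm{d}\psi}{\sqrt{1-q^2\sin^2\psi}},\qquad
\rE(x,q)=\int_0^x\sqrt{1-q^2\sin^2\psi}\dd\psi,
\]
with $\rE(q)=\rE(\frac\pi2,q)$. As $q\to1$, $\rK(q)\to\infty$ while $\rE(q)$ stays bounded. Suppressing the modulus, put $\sn=\sin\am$, $\cn=\cos\am$ and $\dn=(1-q^2\sn^2)^{1/2}$. Then
\[
\sn'=\cn\dn,\qquad \cn'=-\sn\dn,\qquad \frac{\mathrm d}{\mathrm du}\rE(\am u,q)=\dn^2u.
\]
The functions $\am$ and $\rE(\cdot,q)$ are odd, and
\[
\am(u+2\rK(q))=\am u+\pi,\qquad \rE(x+\pi,q)=\rE(x,q)+2\rE(q).
\]

\end{document}
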